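# Josephson couplings bound the energy of phase slips and vortices in fermionic superfluids across the BEC-BCS crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear Josephson response of a spin-balanced Fermi gas with attractive contact interactions bounds its nonlinear response, for any coupling, barrier and temperature. An arbitrary phase profile of the pair field, vortices included, costs at least as much as it does in a ferromagnetic Josephson network built from the exact linear-response couplings. When the phase varies by less than $\pi$, an upper bound also fixes the error of the harmonic approximation, independently of all microscopic parameters. For an isolated junction that retains its condensate amplitude, we derive an energy threshold for phase slips that is valid whatever route the slip takes. The results hold for the full many-body Hamiltonian on a lattice of arbitrary spacing, with no mean-field or tunneling approximation.

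---

The Josephson effect turns the phase of a superfluid into a measurable current [1], and phase slips set the limit beyond which this current dissipates [2]. Both phenomena were observed by Valtolina *et al.* in $^6$Li superfluids across the BEC-BCS crossover [3], and later studied in greater detail [4,5]. In Ref. [3], small oscillations were described by a harmonic energy $E_J\varphi^2/2$ for the relative phase $\varphi$. Vortices appeared most readily where the plasma frequency was low, which suggests that the linear response also controls the breakdown of superflow.

In the strongly interacting regime this connection has rested on approximations. Critical currents have been computed in mean-field theory [6], with pairing fluctuations [7], and by extending a bosonic tunneling formula [8]. Thresholds for dissipation come from the two-mode model [9], which contains no vortices, or from simulations of nonlinear field equations [10,11]. Among exact results, Leggett's argument [12] bounds the energy of a phase twist only from above, whereas stability requires a lower bound. Akhmerov [13] recently constrained the full energy-phase relation for noninteracting quasiparticles between two contacts, and left continuously varying phases open.

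In this work, we bound the energy of an arbitrary phase profile in the interacting gas in terms of its linear response alone. We first treat phases imposed by a pairing field. We then remove the field and obtain the minimum energy that an isolated junction needs to undergo a phase slip.

We consider the Hamiltonian

$$
H=\sum_{x,y,\sigma}h_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}-\sum_x g_x\,b_x^\dagger b_x,\qquad b_x=c_{x\downarrow}c_{x\uparrow},\tag{1}
$$

on any finite lattice, with $g_x\ge0$. The real symmetric matrix $h$ is arbitrary. It contains the kinetic energy, the trap, the barrier and the chemical potential. With $g$ tuned as the spacing decreases, Eq. (1) is the standard regularization of the zero-range gas at any $1/k_Fa$ [14]. A phase profile $\theta_x$ is imposed through a pairing field of arbitrary strength $j_x\ge0$,

$$
H[\theta]=H-\sum_x j_x\left(e^{i\theta_x}b_x^\dagger+e^{-i\theta_x}b_x\right),\tag{2}
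$$

and we denote the corresponding free energy by $F[\theta]$.

Initially, we focus on small excitations. Since $F$ is even and invariant under a common rotation of the phases, its expansion starts with

$$
E_2[\theta]=\frac12\sum_{x<y}J_{xy}(\theta_x-\theta_y)^2,\qquad J_{xy}=-\left.\frac{\partial^2F}{\partial\theta_x\partial\theta_y}\right|_{\theta=0}.\tag{3}
$$

The couplings $J_{xy}$ are equilibrium pair correlation functions of the state at rest, and include all many-body effects. Our central result is that $J_{xy}\ge0$ and that, **for every profile $\theta$**,

$$
F[\theta]-F[0]\;\ge\;E_{XY}[\theta]\equiv\sum_{x<y}J_{xy}\left[1-\cos(\theta_x-\theta_y)\right].\tag{4}
$$

The profile need not be small or smooth, and it may contain any number of vortex lines and rings. Hence no barrier can produce a $\pi$-junction or frustrate an array of junctions. Nonlinear effects, pair breaking included, can never bring the energy below that of the classical network.

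The cosine in Eq. (4) cannot be replaced by a larger function, since in a finite system the two sides agree to order $j^2$ for every $\theta$. The case $g=0$, $j_x=|\Delta_x|$ also gives a statement within Bogoliubov-de Gennes theory: replacing any gap function $\Delta$ by $|\Delta|$ lowers the free energy by at least $E_{XY}$.

The proof starts from the Lee-Yang property of attractive fermions, recently established in Ref. [15]. The new step is to note that $e^{i\theta}$ lies in the space spanned by three real vectors, $1$, $\cos\theta$ and $\sin\theta$. On such a space the Helton-Vinnikov theorem [16,17] writes the time-discretized interacting partition function as a single determinant, which can be bounded by its second derivatives (Secs. S.II and S.III).

For profiles of spread $\Theta=\max\theta-\min\theta<\pi$, the same property gives an upper bound (Sec. S.IV), so that

$$
\frac{2(1-\cos\Theta)}{\Theta^2}\,E_2[\theta]\;\le\;F[\theta]-F[0]\;\le\;\frac{-8\ln\cos(\Theta/2)}{\Theta^2}\,E_2[\theta].\tag{5}
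$$

Both factors tend to one as $\Theta\to0$, and neither depends on the coupling, the barrier, the temperature or the system size. For $\Theta=\pi/2$, the exact energy lies between $0.81E_2$ and $1.13E_2$. The harmonic description used in Ref. [3] is thus as reliable for the static energy at unitarity as in the BEC and BCS limits.

We now turn to the isolated gas, which evolves under $H$ with no pairing field. As usual, we describe it by a symmetry-broken state $\rho$, with order parameter $\psi_x=\mathrm{Tr}\,\rho b_x=|\psi_x|e^{i\theta_x}$. Let $\Delta\mathcal F$ be the excess of $\mathrm{Tr}\,\rho H-TS(\rho)$ over its equilibrium value. This quantity is conserved, and at $T=0$ it is the excitation energy.

The field now serves only to define a reference, the equilibrium state of $H[0]$, with order parameter $\psi_x^0$. We set $k_x=2j_x\psi^0_x$ and $W=\sum_xk_x$, and we measure the loss of condensate amplitude by $\eta=(2/W)\sum_xj_x(\psi_x^0-|\psi_x|)$. For every state and every choice of $j$, Eq. (4) implies

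$$
\Delta\mathcal F+\eta W\;\ge\;E_{XY}[\theta].\tag{6}
$$

To apply this to a junction, we take $j$ to be nonzero on two reservoirs $L$ and $R$, each carrying half of $W$. The weights $\nu_x=2k_x/W$ then sum to one on each side. In the reference state, a weak stationary pattern of pair currents $I_x/\hbar$, exchanged with the field, shifts the phase of the order parameter by $\vartheta_x$. This linear response defines two energies,

$$
\frac1{E_J}=\frac{\sum_L\nu_x\vartheta_x-\sum_R\nu_x\vartheta_x}{I},\qquad
\frac1{E_S}=\max\frac{\sum_xI_x\vartheta_x}{\sum_xI_x^2/\nu_x}.\tag{7}
$$

In the first expression $I_x=I\nu_x$ on $L$ and $I_x=-I\nu_x$ on $R$. Thus $E_J$ is the Josephson energy, the ratio of $\hbar$ times the pair current to the relative phase. In the second, the maximum runs over patterns with zero sum in each reservoir, so $E_S$ measures the internal stiffness of the reservoirs.

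Let $u_L$ and $u_R$ be the $\nu$-weighted averages of $e^{i\theta_x}$ on the two sides. We say that a phase slip occurs when their relative phase reaches $\pm\pi$, or when it becomes undefined because one of them vanishes. This covers uniform slips, the passage of a vortex ring, and every other route. At that instant (Sec. S.V),

$$
\Delta\mathcal F\;\ge\;\left(\frac1{E_*}+\frac6W\right)^{-1}-\eta W,\qquad
\frac1{E_*}=\frac1{2E_J}+\frac2{E_S}.\tag{8}
$$

If the reference field is such that $W=E_*\sqrt{6/\eta}$, the right-hand side is at least $E_*(1-2\sqrt{6\eta})$. A junction prepared with energy below $E_*$ therefore cannot slip unless it loses a definite fraction of its condensate amplitude.

Two limits help to interpret this threshold, although they involve estimates that are not part of the proof. For a tunnel barrier, $E_J\ll E_S$ and $E_*\simeq2E_J$. With the two-mode relations $\Delta\mathcal F=\delta\mu_0^2/2E_C$ and $\hbar\omega_J=\sqrt{E_CE_J}$ [3,9], a slip then requires an initial bias $\delta\mu_0\gtrsim2\hbar\omega_J$. This is the two-mode threshold, and Eq. (8) shows that vortex nucleation cannot undercut it. It agrees with the observation that vortices are suppressed where $\omega_J$ is largest [3]. For a wide and transparent junction, $E_*\simeq E_S/2$. Hydrodynamics gives $E_S\sim\rho_sR$ for reservoirs of size $R$ and phase stiffness $\rho_s$. Up to a logarithm, this is the energy of a vortex line spanning the cloud.

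In conclusion, we have shown from the microscopic Hamiltonian that the couplings governing small Josephson oscillations also bound the energy of every phase profile, throughout the BEC-BCS crossover. The bounds do not give the value of $E_J$, its dependence on the condensate fraction, or the position of its maximum. Equation (8) is a necessary condition for a slip, and $\eta$, which includes phase diffusion, has to be measured or estimated separately. Since the couplings refer to a state at rest, they are accessible to Monte Carlo methods without a sign problem. Such calculations would turn Eqs. (4)–(8) into quantitative bounds on current-carrying and vortex states of the unitary gas.

---

# Supplementary Materials

## S.I. Notation and limits

We write $Z[\theta]=\mathrm{Tr}\,e^{-\beta H[\theta]}=e^{-\beta F[\theta]}$, and denote by $\mathcal L$ the Hessian of $F$ at $\theta=0$. Its rows sum to zero, so that

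$$
v^T\mathcal Lv=\sum_{x<y}J_{xy}(v_x-v_y)^2 .\tag{S.1}
$$

In Secs. S.II–S.IV the lattice has $n$ sites, $\beta$ is finite, and all $j_x$ are positive. The inequalities extend to $j_x\ge0$ by continuity, and sites with $j_x=0$ drop out of the network.

The zero-temperature limit requires no further assumption. As $\beta\to\infty$, $F[\theta]$ converges to the ground-state energy. Applying Eq. (5) to $y\theta$ with $y$ small shows that $E_2[\theta]$ also converges, and that its limit is the quadratic term of the ground-state energy. The same argument applies, for piecewise constant phases, to any continuum or large-volume limit along which the free-energy differences converge. We do not address the existence of those limits.

## S.II. Zeros of the partition function

In this section we derive the form of the Lee-Yang property [15] that we need, with independent fields coupled to $b$ and $b^\dagger$. The derivation combines an argument known from the sign problem [18] with the Lieb-Sokal lemma [19].

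Let $H_0$ be the first term of Eq. (1), and let $\epsilon=\beta/M$. For complex variables $z_{xl}$ and $w_{xl}$ we define

$$
P(z,w)=\mathrm{Tr}\prod_{l=1}^M\Big\{e^{-\epsilon H_0}\prod_x\big[1+z_{xl}b_x^\dagger+w_{xl}b_x+(z_{xl}w_{xl}+\epsilon g_x)b_x^\dagger b_x\big]\Big\}.\tag{S.2}
$$

This polynomial has real coefficients and is of degree at most one in each variable. We show that $P\neq0$ whenever all its variables have positive real part.

**Free fermions.** For $g=0$, each square bracket equals $e^{zb^\dagger}e^{wb}$. In terms of $\Psi=(c_\uparrow,c_\downarrow^\dagger)$, all the exponents are of the form $\Psi^\dagger A\Psi$ up to a constant. The standard trace formula gives $P=e^{-\beta\,\mathrm{tr}\,h}\det(1+B)$, with

$$
B=\prod_{l=1}^M
\begin{pmatrix}e^{-\epsilon h}&0\\0&e^{\epsilon h}\end{pmatrix}
\begin{pmatrix}1&z_l\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\w_l&1\end{pmatrix},\tag{S.3}
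$$

where $z_l$ and $w_l$ are diagonal matrices.

For a vector $\xi=(\xi_1,\xi_2)$, consider $Q(\xi)=\mathrm{Re}\,\xi_1^\dagger\xi_2$. The first matrix in Eq. (S.3) preserves $Q$. The second increases it by $\xi_2^\dagger(\mathrm{Re}\,z_l)\xi_2$, and the third by $\xi_1^\dagger(\mathrm{Re}\,w_l)\xi_1$.

If $B\xi=-\xi$, then $Q(B\xi)=Q(\xi)$, so every increment vanishes. The rightmost factor forces $\xi_1=0$, and the next one forces $\xi_2=0$. Hence $\det(1+B)\ne0$.

**Interactions.** The coupling at the point $(x,l)$ is introduced by acting with $1+\lambda\,\partial_z\partial_w$, where $\lambda=\epsilon g_x\ge0$. It suffices to show that this operation preserves the absence of zeros.

We fix all other variables in the right half-plane and write $P=A_0+A_1z+A_2w+A_3zw$. If $A_3=0$, nothing changes. Otherwise $A_2+A_3z$ is the limit of $P/w$ as $w\to+\infty$. By Hurwitz's theorem it has no zero for $\mathrm{Re}\,z>0$, so $\mathrm{Re}(A_2/A_3)\ge0$. Therefore

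$$
(1+\lambda\partial_z\partial_w)P(z,w)=P\Big(z,\;w+\frac{\lambda}{z+A_2/A_3}\Big)\neq0,\tag{S.4}
$$

because the shift of $w$ has nonnegative real part. Repeating this step for every $(x,l)$ proves the claim.

**A homogeneous polynomial.** We now set $z_{xl}=\epsilon j_xu_x$ and $w_{xl}=\epsilon j_x/u_x$, and define

$$
p(u)=\Big(\prod_xu_x^M\Big)\frac{P(\epsilon ju,\epsilon j/u)}{P(\epsilon j,\epsilon j)}.\tag{S.5}
$$

By particle-number conservation, every monomial of $P$ contains equally many $z$'s and $w$'s. Thus $p$ is a real homogeneous polynomial of degree $d=nM$, with $p(\mathbf 1)=1$. It has no zero when all $\mathrm{Re}\,u_x>0$. By homogeneity,

$$
p(u)\ne0\quad\text{whenever all }u_x\text{ lie in a common open half-plane bounded by a line through }0.\tag{S.6}
$$

For $u_x=e^{i\theta_x}$, each time step in Eq. (S.2) equals $1-\epsilon H[\theta]+O(\epsilon^2)$. Hence

$$
e^{-iM\sum_x\theta_x}\,p(e^{i\theta})\;\longrightarrow\;Z[\theta]/Z[0]\qquad(M\to\infty).\tag{S.7}
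$$

The convergence is uniform on compact sets of complex $\theta$, so derivatives converge as well. In particular,

$$
V_{xy}\equiv(u_x\partial_x)(u_y\partial_y)\ln p\,\big|_{u=\mathbf 1}\;\longrightarrow\;\beta\mathcal L_{xy}.\tag{S.8}
$$

## S.III. Lower bound for arbitrary phase profiles

We use the Helton-Vinnikov theorem [16] in the form given in Ref. [17]. Let $q(t,\alpha,\gamma)$ be a real homogeneous polynomial of degree $d$, with $q(1,0,0)=1$. Suppose that its zeros in $t$ are all real for every real $\alpha$ and $\gamma$. Then there are real symmetric $d\times d$ matrices $C$ and $S$ such that $q=\det(t+\alpha C+\gamma S)$.

For any two real vectors $c$ and $s$, the polynomial $q=p(t\mathbf 1+\alpha c+\gamma s)$ satisfies these hypotheses. Indeed, if $\mathrm{Im}\,t\neq0$, all its arguments lie on the same side of the real axis, and Eq. (S.6) applies. Therefore

$$
p(t\mathbf 1+\alpha c+\gamma s)=\det(t+\alpha C+\gamma S).\tag{S.9}
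$$

Being an identity between polynomials, this also holds for complex $t$, $\alpha$ and $\gamma$.

**Sign of the couplings.** This step is the known negative-correlation property of such polynomials [20]. We take $c$ and $s$ to be the unit vectors at two different sites $x$ and $y$. By Eq. (S.6), $\det(1+\alpha C)\ne0$ for all $\alpha>0$, so $C\ge0$. Likewise $S\ge0$. Differentiating the logarithm of Eq. (S.9) gives $V_{xy}=-\mathrm{tr}\,CS\le0$. By Eq. (S.8), $J_{xy}\ge0$.

**Energy bound.** We now take $c_x=\cos\theta_x$ and $s_x=\sin\theta_x$. Setting $(t,\alpha,\gamma)=(0,1,i)$ gives $p(e^{i\theta})=\det(C+iS)$. We apply $\ln X\le X-1$ to the squared singular values of $C+iS$, and obtain

$$
\ln|p(e^{i\theta})|^2\le\mathrm{tr}\,C^2+\mathrm{tr}\,S^2-d.\tag{S.10}
$$

The traces are fixed by the linear response. Let $p_x=\partial_x\ln p(\mathbf 1)$. Since $\partial_x\partial_y\ln p(\mathbf 1)=V_{xy}-\delta_{xy}p_x$, the second derivative of $\ln p(\mathbf 1+\alpha c)=\ln\det(1+\alpha C)$ at $\alpha=0$ gives

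$$
\mathrm{tr}\,C^2=\sum_xp_xc_x^2-c^TVc,\tag{S.11}
$$

and similarly for $S$. We have $c_x^2+s_x^2=1$, and $\sum_xp_x=d$ by Euler's identity. The terms that grow with $M$ therefore cancel in Eq. (S.10), leaving

$$
\ln|p(e^{i\theta})|^2\le-c^TVc-s^TVs.\tag{S.12}
$$

Letting $M\to\infty$ and using Eq. (S.1),

$$
F[\theta]-F[0]\ge\tfrac12\big(c^T\mathcal Lc+s^T\mathcal Ls\big)=\tfrac12\sum_{x<y}J_{xy}\big|e^{i\theta_x}-e^{i\theta_y}\big|^2,\tag{S.13}
$$

which is Eq. (4).

For weak fields, second-order perturbation theory gives $F=\text{const}-\sum_{x,y}j_xj_y\chi_{xy}\cos(\theta_x-\theta_y)+O(j^4)$, where $\chi$ is the real symmetric pair susceptibility. Equation (4) is then an equality to order $j^2$, as stated in the main text.

## S.IV. Accuracy of the harmonic approximation

We fix a nonconstant real profile $\theta$ of spread $\Theta$. The argument is related to the use of zero-free sectors in central limit theorems [21].

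By Eq. (S.6), $\Phi_M(t)=\ln p(e^{t\theta})$ is analytic in the strip $|\mathrm{Im}\,t|<\pi/\Theta$, and it is real for real $t$. We first show that $\mathrm{Im}\,\Phi_M'\ge0$ for $y=\mathrm{Im}\,t>0$. With $u_x=e^{t\theta_x}$, Euler's identity gives

$$
\Phi_M'(t)=d\,\theta_{\min}+\int_{\theta_{\min}}^{\theta_{\max}}d\sigma\sum_{x:\,\theta_x>\sigma}u_x\partial_x\ln p(u).\tag{S.14}
$$

For fixed $\sigma$, let $r(\lambda)$ be the polynomial obtained from $p(u)$ by multiplying by $\lambda$ the variables with $\theta_x>\sigma$. Take $\lambda=|\lambda|e^{-i\chi}\ne0$, with $0\le\chi<\pi$. Within each of the two groups of variables, the arguments differ by at most $y\Theta<\pi$. Between the groups, the differences lie in $[-\chi,\,y\Theta-\chi]$. All variables thus lie in a common open half-plane, and $r(\lambda)\ne0$.

It follows that the zeros $\lambda_k$ of $r$ satisfy $\mathrm{Im}\,\lambda_k\ge0$. The sum in Eq. (S.14) equals $r'(1)/r(1)=\sum_k(1-\lambda_k)^{-1}$, whose imaginary part is nonnegative, as claimed.

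By Eq. (S.7) and Hurwitz's theorem, $\Phi(t)=\ln(Z[-it\theta]/Z[0])$ is analytic in the same strip and inherits these properties. Moreover,

$$
\Phi''(0)=2\beta E_2[\theta],\qquad \mathrm{Im}\,\Phi'(iy)=\beta\,\frac{dF[y\theta]}{dy}.\tag{S.15}
$$

The variable $\omega=\tanh(\Theta t/4)$ maps the strip onto the unit disc. There, $G(\omega)=\Phi'(t)-\Phi'(0)$ is analytic, vanishes at the origin, and satisfies $\mathrm{Im}\,G\cdot\mathrm{Im}\,\omega\ge0$. By Robertson's theorem [22], any such function has the form

$$
G(\omega)=G'(0)\int_0^\pi\frac{\omega\;\mu(d\phi)}{1-2\omega\cos\phi+\omega^2},\tag{S.16}
$$

with $\mu$ a probability measure. Here $G'(0)=4\Phi''(0)/\Theta$. Taking the imaginary part at $\omega=i\tan(\Theta y/4)$, we find for $0\le y<\pi/\Theta$

$$
\frac{dF[y\theta]}{dy}=2E_2[\theta]\,\frac{\sin\Theta y}{\Theta}\int_0^\pi\frac{\mu(d\phi)}{1-\sin^2\!\phi\,\sin^2(\Theta y/2)}.\tag{S.17}
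$$

This is the counterpart, for a continuously varying phase, of the transmission representation of Ref. [13], with the spread $\Theta$ in place of the phase difference between the contacts.

The integral lies between $1$ and $1/\cos^2(\Theta y/2)$. For $\Theta<\pi$, integrating from $y=0$ to $y=1$ gives both sides of Eq. (5).

## S.V. Phase slips in the isolated junction

**Removing the field.** Let $\mathcal F(\rho)=\mathrm{Tr}\,\rho H-TS(\rho)$, and let $\theta_x$ be the phase of $\psi_x=\mathrm{Tr}\,\rho b_x$. Where $\psi_x=0$, any value of $\theta_x$ may be used. The Gibbs variational principle for $H[\theta]$, followed by Eq. (4), gives

$$
\mathcal F(\rho)-2\sum_xj_x|\psi_x|\;\ge\;F[\theta]\;\ge\;F[0]+E_{XY}[\theta].\tag{S.18}
$$

If $\rho_0$ is the equilibrium state of $H[0]$, then $F[0]=\mathcal F(\rho_0)-W$. Since $\mathcal F(\rho_0)$ is not smaller than the equilibrium free energy of $H$, Eq. (6) follows.

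**Linear response.** In the equilibrium state of $H[\theta]$, the field removes pairs from site $x$ at the rate $I_x/\hbar$, where

$$
I_x=\frac{\partial F}{\partial\theta_x}=2j_x|\langle b_x\rangle|\sin(\theta_x-\vartheta_x),
$$

and $\vartheta_x$ is the phase of $\langle b_x\rangle$. To first order,

$$
I=\mathcal L\theta,\qquad \vartheta_x=\theta_x-I_x/k_x.\tag{S.19}
$$

The free energy is concave in the Hamiltonian, so $0\le\mathcal L\le\mathrm{diag}(k)$.

We take the network on $L\cup R$ to be connected, since otherwise $E_*=0$ and there is nothing to prove. Then $k_x>0$, and $\mathcal L$ has an inverse $\mathcal L^{-1}$ on vectors of zero sum. For any such $I$ and any real $v$, the Cauchy-Schwarz inequality and Eq. (S.19) give

$$
(I\cdot v)^2\le(I^T\mathcal L^{-1}I)\,(v^T\mathcal Lv),\qquad
I^T\mathcal L^{-1}I=\sum_xI_x\vartheta_x+\frac2W\sum_x\frac{I_x^2}{\nu_x}.\tag{S.20}
$$

Let $\bar v_L$ and $\bar v_R$ be the $\nu$-weighted means of $v$ in the two reservoirs, and $\sigma_L^2$ and $\sigma_R^2$ the corresponding variances. We use Eq. (S.20) twice. The first time, we take $I_x=\nu_x$ on $L$ and $I_x=-\nu_x$ on $R$. The second time, we take $I_x=\nu_x(v_x-\bar v)$, with $\bar v$ the mean on the side containing $x$. With the definitions (7), this gives

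$$
\begin{aligned}
(\bar v_L-\bar v_R)^2&\le A_J\,v^T\mathcal Lv, & A_J&=\frac1{E_J}+\frac4W,\\
\sigma_L^2+\sigma_R^2&\le A_S\,v^T\mathcal Lv, & A_S&=\frac1{E_S}+\frac2W.
\end{aligned}\tag{S.21}
$$

**Threshold.** We add the inequalities (S.21) for $v=\cos\theta$ and $v=\sin\theta$. Writing $E=E_{XY}[\theta]$, we obtain

$$
|u_L-u_R|^2\le2A_JE,\qquad 2-|u_L|^2-|u_R|^2\le2A_SE.\tag{S.22}
$$

Since $|u_L|,|u_R|\le1$, the second inequality implies $|u_L|+|u_R|\ge2(1-A_SE)$.

At a phase slip, $u_Lu_R^*$ is real and nonpositive, so that $|u_L-u_R|=|u_L|+|u_R|$. If $A_SE<1$, the first inequality then gives

$$
2A_JE\ge4(1-A_SE)^2\ge4(1-2A_SE),
$$

that is,

$$
E\ge\Big(\frac{A_J}{2}+2A_S\Big)^{-1}=\Big(\frac1{2E_J}+\frac2{E_S}+\frac6W\Big)^{-1}.\tag{S.23}
$$

If $A_SE\ge1$, Eq. (S.23) holds trivially. Combining it with Eq. (6) proves Eq. (8).

Finally, the relative phase cannot wind without meeting the slip condition. Each $\psi_x(t)$ is analytic in time, so $\theta_x(t)$ is continuous except at isolated zeros of $\psi_x$. At such an instant Eq. (6) holds for every value of $\theta_x$, and the jump can be filled in continuously. The resulting curve $u_Lu_R^*$ cannot encircle the origin, or pass through it, without meeting the nonpositive real axis.
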